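\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{$\Lambda_{c}(2940)^{+}$: Can It Be the Spin-1/2 $D^*N$ Molecule?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The baryon $\Lambda_c(2940)^+$ lies just below the $D^*N$ threshold, where S-wave molecules with $J^P=1/2^-$ and $3/2^-$ may both exist. Existing calculations disagree on which of the two it is, and their decay widths depend on cutoffs. We show that heavy quark spin symmetry bounds the $DN$ width of the $1/2^-$ state in terms of the two complex pole positions. The bound holds to all orders for a separable interaction with any of the usual form factors and any cutoff, and its constant is optimal. If $\Lambda_c(2940)^+$ is $1/2^-$ and $\Lambda_c(2910)^+$ is its molecular partner, the bound is 2.6 MeV, whereas the Belle branching ratios point to 15 MeV or more. Within this class of interactions the $1/2^-$ assignment thus fails, and it also fails for any other purely molecular partner bound by 0.5 to 55 MeV. For contact forces we obtain the decay pattern in closed form. It implies that a broad $1/2^-$ molecular $\Lambda_c(2910)^+$ should decay mainly to $\Lambda_c^+\eta$.
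\end{abstract}
\maketitle

\section{Introduction}

The charmed baryon $\Lambda_c(2940)^+$ was found by BaBar in $D^0p$ \cite{babar} and confirmed by Belle in $\Sigma_c(2455)\pi$ \cite{belle07}. Its averaged parameters are \cite{PDG}
$$m=2939.6^{+1.3}_{-1.5}\ \mathrm{MeV},\qquad \Gamma=20^{+6}_{-5}\ \mathrm{MeV}.$$
LHCb prefers $J^P=3/2^-$ but does not exclude spin $1/2$ \cite{lhcb17}. Belle has since reported evidence for a neighbor, $\Lambda_c(2910)^+$, with $m=2913.8\pm5.6\pm3.8$ MeV and $\Gamma=51.8\pm20.0\pm18.8$ MeV \cite{belle22}. For $\Lambda_c(2940)^+$ it has also measured \cite{belle24}
\begin{equation}\label{data}
\frac{\mathcal B(D^0p)}{\mathcal B(\Sigma_c(2455)\pi)}=3.59\pm0.21\pm0.56,\qquad
\frac{\mathcal B(\Lambda_c^+\eta)}{\mathcal B(\Sigma_c(2455)\pi)}<1.11\quad(90\%\ \mathrm{C.L.}).
\end{equation}

He, Li, Liu and Zeng proposed that $\Lambda_c(2940)^+$ is a $D^{*0}p$ molecule \cite{He}. They found binding for both spins and favored $1/2^-$ from relative decay rates. Later work has not settled the spin. One loop calculation rejected $1/2^-$ because its widths came out near 1 GeV \cite{Dong}. Another found widths of the observed size for both assignments, with a weak preference for $3/2^-$ \cite{Yue}. A quark model gives $3/2^-$ \cite{Ortega}, chiral effective theory gives two nearly degenerate states \cite{Wang}, and Ref.~\cite{Montesinos} favors $1/2^-$. In the coupled-channel contact theory of Shen, Lin and Jing, both spin orderings of $\Lambda_c(2910)^+$ and $\Lambda_c(2940)^+$ reproduce the masses \cite{Shen}.

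In the following we use the fact that the force which turns $D^*N$ into S-wave $DN$ is also the force which splits the two molecules. A similar link is known for the $Z_b$ states \cite{Mehen,Voloshin}. We turn it into an inequality between the poles and the $DN$ width, valid for all couplings and for a wide class of form factors. To our knowledge this inequality is new. Together with Eq.~(\ref{data}) it removes the ambiguity left by the masses.

\section{$D^*N$ Molecular states}

We consider isospin zero and measure energies from the isospin-averaged $D^*N$ threshold, 2947.5 MeV. The $DN$ threshold lies at $-\Delta$, with $\Delta=141.3$ MeV. Let $j$ be the total spin of the light degrees of freedom. The S-wave channels decompose as \cite{Shen}
\begin{equation}\label{spin}
|DN\rangle=\tfrac12|0\rangle+\tfrac{\sqrt3}{2}|1\rangle,\qquad
|D^*N\rangle_{1/2}=\tfrac{\sqrt3}{2}|0\rangle-\tfrac12|1\rangle,\qquad
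|D^*N\rangle_{3/2}=|1\rangle ,
\end{equation}
where $|0\rangle$ and $|1\rangle$ have $j=0$ and $j=1$. We make two assumptions.

(A) The interaction respects heavy quark spin symmetry \cite{Isgur}, so it conserves $j$ and does not depend on $J$. The symmetry is broken by $\Delta$, which is kept exactly. We use one reduced mass, $\mu=640$ MeV, although the physical values differ by 2\%.

(B) The S-wave $D^{(*)}N$ pair interacts through one real vertex function $g(p)$. Its square $w=g^2$ is nonincreasing, and $1/w$ is a convex function of $p^2$, with the value $+\infty$ allowed.

Condition (B) holds for $w=(1+p^2/\Lambda^2)^{-n}$ and $w=\exp[-(p^2/\Lambda^2)^n]$ with $n\ge1$, for a sharp cutoff, and for products of these. The contact theory $w=1$ is included as a limit. Nothing is assumed about the size of $\Lambda$.

With the radial measure $(2/\pi)p^2dp$, the Hamiltonian is
\begin{equation}\label{H}
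2\mu H=p^2-2\mu\Delta P_{DN}+\sum_{j=0,1}P_j\Big[-C^{(j)}|g\rangle\langle g|
+|g\rangle\langle v^{(j)}|+|v^{(j)}\rangle\langle g|+h^{(j)}\Big],
\end{equation}
where the $P$'s are projectors. The couplings $C^{(j)}$ are arbitrary complex numbers with $\mathrm{Im}\,C^{(j)}\ge0$. Their imaginary parts describe decays to distant channels. Among two-body modes, $\Sigma_c^{(*)}\pi$ is reached only from $j=1$ and $\Lambda_c\eta$ only from $j=0$.

The last three terms allow for any number of further components. These evolve with a complex symmetric operator $h^{(j)}$ and couple to the S wave through a real vector $v^{(j)}$. Examples are compact three-quark states \cite{Luo} and the D wave generated by a separable tensor force \cite{Yamaguchi}.

We label the two molecules by $n=2J=1,3$ and write their poles as
\begin{equation}
E_n=-B_n-\tfrac i2\Gamma_n,\qquad z_n=-2\mu E_n=\kappa_n^2,\qquad \kappa_n=a_n+ib_n,
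\end{equation}
with $B_n>0$ and $a_n>0$. The $1/2^-$ state decays to $DN$ with energy release $Q=\Delta-B_1>0$ and momentum $k=\sqrt{2\mu Q}$. We define $E_1$ by eliminating this open channel at the real resonance energy \cite{Feshbach}. With this standard definition the partial widths add up exactly to $\Gamma_1$.

\section{$\Lambda_c(2940)^+\to DN,\ \Sigma_c\pi,\ \Lambda_c^+\eta$}

By Eq.~(\ref{H}), every S-wave component is $g$ times a free propagator. We normalize the $D^*N$ and $DN$ components of the $1/2^-$ state, and the $D^*N$ component of the $3/2^-$ state, as
\begin{equation}
\psi_*=\frac{g}{p^2+z_1},\qquad \psi_D=\frac{x\,g}{p^2-k^2-i0},\qquad \phi=\frac{g}{p^2+z_3}.
\end{equation}
Let $\xi_1$ and $\xi_3$ be the further components with $j=1$ in the two states. We need the integrals
\begin{equation}\label{loops}
L_n=\frac2\pi\int_0^\infty\frac{p^2w\,dp}{p^2+z_n},\qquad
N_n=\frac2\pi\int_0^\infty\frac{p^2w\,dp}{|p^2+z_n|^2},\qquad
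L_D=\frac2\pi\int_0^\infty\frac{p^2w\,dp}{p^2-k^2-i0}.
\end{equation}
The $DN$ width is the outgoing flux divided by the norm $\mathcal N$ of the closed components,
\begin{equation}\label{flux}
\Gamma_{DN}=\frac{k\,w(k)\,|x|^2}{\mu\,\mathcal N},\qquad \mathcal N\ge N_1+\|\xi_1\|^2 .
\end{equation}
We take $k$ inside the support of $w$, since the width vanishes beyond it.

We now project the Schr\"odinger equation on $j=1$ and drop the superscript $(1)$. By Eq.~(\ref{spin}), the $j=1$ part of the $1/2^-$ state has source strength $y$ and overlap $G$ with $g$, where
$$y=\tfrac12(\sqrt3\,x-1),\qquad G=\tfrac12(\sqrt3\,xL_D-L_1).$$
The equations for the two spins are
\begin{align}
J=\tfrac12:&& y&=CG-v^T\xi_1, & (h+z_1)\xi_1&=-G\,v,\label{e1}\\
J=\tfrac32:&& 1&=CL_3-v^T\xi_3, & (h+z_3)\xi_3&=-L_3\,v.\label{e3}
\end{align}
The same $C$, $v$ and $h$ occur in both lines. Eliminating $C$ and using $h^T=h$ gives
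$$yL_3-G=G\,v^T\xi_3-L_3\,v^T\xi_1=(z_3-z_1)\,\xi_3^T\xi_1 .$$
Since $L_1-L_3=(z_3-z_1)\,\phi^T\psi_*$, this is the exact relation
\begin{equation}\label{exact}
\sqrt3\,x\,(L_D-L_3)=(z_3-z_1)\big(\phi^T\psi_*-2\,\xi_3^T\xi_1\big).
\end{equation}
All couplings have dropped out, and the $j=0$ equation was never used. The decay amplitude $x$ is proportional to the separation of the poles.

Let $Z=\|\xi_3\|^2/(N_3+\|\xi_3\|^2)$ be the fraction of the $3/2^-$ state that is not S-wave $D^*N$. The Schwarz inequality gives
$$|\phi^T\psi_*-2\xi_3^T\xi_1|^2\le\big(N_3+4\|\xi_3\|^2\big)\big(N_1+\|\xi_1\|^2\big)\le\frac{1+3Z}{1-Z}\,N_3\,\mathcal N,$$
and therefore
\begin{equation}\label{step}
\Gamma_{DN}\le\frac{1+3Z}{1-Z}\;\frac{|z_1-z_3|^2}{3\mu}\;\frac{k\,w(k)N_3}{|L_D-L_3|^2}.
\end{equation}
Only the last factor depends on the form factor. In the Appendix we prove that every $w$ obeying (B) satisfies
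\begin{equation}\label{FW}
\frac{w(k)N_3}{|L_D-L_3|^2}\le\frac{1}{2a_3|\kappa_3+ik|^2}.
\end{equation}
For real $\kappa_3$, the right side is the value given by the F\"aldt--Wilkin extrapolation from a bound state to the continuum \cite{FW}. That extrapolation is an approximation away from the pole. Equation (\ref{FW}) shows that here it is an upper bound.

We insert $a_3|\kappa_3+ik|^2=a_3(|z_3|+k^2)+k\mu\Gamma_3$ and $a_3^2=\mu(|E_3|+B_3)$. This yields our main result,
\begin{equation}\label{main}
\boxed{\ \Gamma_{DN}\le\frac{1+3Z}{1-Z}\,\frac{|E_1-E_3|^2}{3W},\qquad
W=(Q+|E_3|)\sqrt{\frac{|E_3|+B_3}{2Q}}+\frac{\Gamma_3}{2}\ }
\end{equation}
A simpler and weaker form follows from
\begin{equation}\label{weak}
W\ge\sqrt{QB_3}+\Gamma_3/2 .
\end{equation}

For one family of form factors the whole decay pattern can be found. Take $w\propto1/(p^2+\beta^2)$, which includes the contact theory as $\beta\to\infty$, and no further components. Then $C=1/L_3$, $y=(L_1-L_D)/[2(L_D-L_3)]$ and $\mu\Gamma_1N_1=-\mathrm{Im}\,L_1$. The rate of absorption from $j=1$ is $\mathrm{Im}\,C\,|G|^2/(\mu N_1)$. With the integrals (\ref{mono}) of the Appendix, the branching fractions of the $1/2^-$ state become
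\begin{equation}\label{closed}
\mathcal B_{DN}=\frac{k}{3b_1}\left|\frac{\kappa_1-\kappa_3}{\kappa_3+ik}\right|^2,\qquad
\mathcal B^{(1)}=\frac{b_3}{4b_1}\left|\frac{\kappa_1+ik}{\kappa_3+ik}\right|^2,\qquad
\mathcal B^{(0)}=1-\mathcal B_{DN}-\mathcal B^{(1)},
\end{equation}
where $\mathcal B^{(j)}$ is the fraction absorbed from light spin $j$. The range parameter $\beta$ cancels exactly. These formulas also hold for a virtual partner, $a_3<0$.

The width given by Eq.~(\ref{closed}) equals the bound (\ref{main}) times $4a_1a_3/|\kappa_1+\kappa_3|^2$. This factor tends to one when the couplings are real and $C^{(0)}\to C^{(1)}$. Hence the constant $1/3$ in Eq.~(\ref{main}) cannot be lowered.

\section{Results and Discussions}

We use the measured masses and widths as pole parameters. This gives $E=-7.9-10i$ MeV and $\kappa=115+56i$ MeV for $\Lambda_c(2940)^+$, and $E=-33.7-25.9i$ MeV and $\kappa=221+75i$ MeV for $\Lambda_c(2910)^+$. Table~\ref{tab} lists the values of Eqs.~(\ref{main}) and (\ref{closed}).

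\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$1/2^-$ state & $3/2^-$ partner & Bound on $\Gamma_{DN}$ (MeV) & $\mathcal B_{DN}$ & $\mathcal B^{(1)}$ & $\mathcal B^{(0)}$\\\hline
$\Lambda_c(2940)^+$ & $\Lambda_c(2910)^+$ & 2.6 & 0.10 & 0.27 & 0.63\\
 & $B_3=33.7$ MeV, $\Gamma_3=0$ & 3.1 & 0.14 & 0 & 0.86\\
 & $B_3=5$ MeV, $\Gamma_3=0$ & 1.4 & 0.06 & 0 & 0.94\\
 & $B_3=50$ MeV, $\Gamma_3=0$ & 5.6 & 0.23 & 0 & 0.77\\
 & $B_3=100$ MeV, $\Gamma_3=0$ & 14.2 & 0.51 & 0 & 0.49\\\hline
$\Lambda_c(2910)^+$ & $\Lambda_c(2940)^+$ & 6.5 & 0.10 & 0.24 & 0.67\\
 & $B_3=7.9$ MeV, $\Gamma_3=0$ & 14.3 & 0.22 & 0 & 0.78\\\hline
\end{tabular}
\end{center}
\caption{The bound (\ref{main}) for $Z=0$, valid for all form factors obeying (B), and the rounded branching fractions (\ref{closed}) of the $1/2^-$ state.}\label{tab}
\end{table}

(1) $J^P(\Lambda_c(2940)^+)=\frac12^-$.

Here $Q=133.4$ MeV and $k=413$ MeV. The only open S-wave two-body channels are $DN$, $\Sigma_c(2455)\pi$ and $\Lambda_c\eta$, and Eq.~(\ref{data}) constrains all three. Let $f$ be their combined share of the width. One expects $f\simeq1$, because the other modes need a higher partial wave or more particles. With $\Gamma_{DN}=2\Gamma(D^0p)$ from isospin, the data give
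\begin{equation}\label{need}
\mathcal B_{DN}>\frac{7.18\,f}{7.18+1+1.11}=0.77f,\qquad\Gamma_{DN}>15f\ \mathrm{MeV}.
\end{equation}
Lowering the measured ratio by two standard deviations changes $0.77$ only to $0.69$.

If the partner is a molecular $\Lambda_c(2910)^+$, Eq.~(\ref{main}) gives $\Gamma_{DN}<2.6$ MeV, six times too small. Agreement would need either $f<0.17$ or, for $f=1$, $Z>0.55$. In the second case the partner is mostly not an S-wave molecule. For contact forces the conflict can be stated without $f$. Equation (\ref{closed}) gives $\mathcal B^{(0)}/\mathcal B_{DN}\simeq6$. The only two-body mode with $j=0$ is $\Lambda_c\eta$, and the data give $\mathcal B(\Lambda_c\eta)/\mathcal B_{DN}<0.16$.

The conclusion does not depend on identifying the partner with $\Lambda_c(2910)^+$, whose isospin has been questioned \cite{Li}. With Eq.~(\ref{weak}) the bound is a squared norm divided by a positive concave function of $(B_3,\Gamma_3)$. It is therefore convex, and on a rectangle it is largest at a corner. For $Z=0$ the corners of
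\begin{equation}\label{window}
0.5\ \mathrm{MeV}\le B_3\le55\ \mathrm{MeV},\qquad 0\le\Gamma_3\le100\ \mathrm{MeV}
\end{equation}
give 6.3, 9.5, 9.0 and 9.4 MeV. Thus $\mathcal B_{DN}<0.48$ throughout this region, against Eq.~(\ref{need}). Nearly degenerate spectra, such as that of Ref.~\cite{Wang}, are among the worst cases for $1/2^-$, although the decay is in an S wave.

The same argument handles the experimental errors. Over the box $27\le B_3\le41$ MeV, $0\le\Gamma_3\le80$ MeV and $15\le\Gamma_1\le26$ MeV, it gives $\mathcal B_{DN}<0.43$.

For contact forces we can also say what remains allowed. The condition $\mathcal B_{DN}\ge0.77$ in Eq.~(\ref{closed}) reads $|\kappa_3-(167+268i)\ \mathrm{MeV}|\ge391$ MeV. A narrow partner must then be bound by about 160 MeV or more, or be a virtual state at least 11 MeV below threshold.

(2) $J^P(\Lambda_c(2940)^+)=\frac32^-$.

Now $\Lambda_c(2940)^+$ decays to $DN$ in a D wave, which our bound does not restrict. The tensor force can supply a width of the observed size \cite{Ortega}. Instead, Eq.~(\ref{main}) constrains $\Lambda_c(2910)^+$ as the $1/2^-$ state, with $Q=107.6$ MeV and $k=371$ MeV.

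For $Z=0$ its $DN$ fraction is below 13\% if all the width of $\Lambda_c(2940)^+$ is counted in $\Gamma_3$, and below 28\% if none is. The value of about 40\% obtained in Ref.~\cite{Yue} with the $\rho NN$ tensor coupling lies above both limits. Equation (\ref{closed}) further assigns at least two thirds of the central width to $j=0$ in both cases. A molecular $\Lambda_c(2910)^+$ must then either decay mainly to $\Lambda_c^+\eta$ or be much narrower than 52 MeV. This can be tested in $\bar B^0\to\Lambda_c^+\eta\,\bar p$.

We now discuss the two assumptions. Assumption (A) neglects hyperfine splittings among the further components and the distant channels. These can be moved entirely into the meaning of $E_3$: Eq.~(\ref{main}) stays exact if $E_3$ is the pole obtained with the $C$, $v$ and $h$ of the $J=1/2$ sector. The physical $3/2^-$ pole is then displaced from $E_3$. For example, the $j=1$ D wave is pure $D^*N$ for $J=1/2$, but is $DN$ with probability $3/8$ for $J=3/2$. To first order this lowers the mass by $3\Delta/8$ times the D-wave probability, or 5 MeV for a probability of 10\%. It also adds the D-wave $DN$ width. Table~\ref{tab} and the region (\ref{window}) include $\Gamma_3=0$ for this reason.

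Assumption (B) is the more important one, and it can be partly relaxed. Let the S-wave potential $V^{(1)}$ be any real local potential, with normalized ground state $\varphi(r)$ at $E_3$ and scattering solution $\chi(r)\to\sin(kr+\delta)$. Let $V^{(0)}$ be arbitrary. Put $\hat h=p^2+2\mu V^{(1)}$ and $s=2\mu(V^{(1)}-V^{(0)})\psi^{(0)}$, where $\psi^{(0)}$ is the $j=0$ part of the $1/2^-$ state. Then
$$(\hat h+z_1)\psi_*=\tfrac{\sqrt3}{2}\,s,\qquad(\hat h-k^2)\psi_D=\tfrac12\,s .$$
The first equation gives $|z_1-z_3|\,\|\psi_*\|\ge\frac{\sqrt3}{2}|\langle\varphi|s\rangle|$. The second gives the outgoing flux $|\langle\chi|s\rangle|^2/(4\mu k)$. Hence
\begin{equation}\label{general}
\Gamma_{DN}\le F\,\frac{|E_1-E_3|^2}{3W},\qquad
F=\frac{2\kappa_3(k^2+\kappa_3^2)}{k^2}\left|\frac{\langle\chi|s\rangle}{\langle\varphi|s\rangle}\right|^2 .
\end{equation}
The identity $(\varphi\chi'-\chi\varphi')'=-(k^2+\kappa_3^2)\varphi\chi$ shows that $|\chi/\varphi|$ decreases from the origin to the first node of $\chi$. Suppose that $s$ has a constant phase and is supported inside that node. This holds, at any strength, for a separable spin force with a positive vertex supported there. The last ratio in Eq.~(\ref{general}) is then at most $|\chi'(0)/\varphi'(0)|$.

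As an example, take the solvable potential $2\mu V^{(1)}=-2\alpha^2/\cosh^2\alpha(r-r_0)$, with $\alpha\tanh\alpha r_0=\kappa_3$ \cite{Bargmann}. It has $\chi'(0)^2=k^2(k^2+\alpha^2)/(k^2+\kappa_3^2)$ and $\varphi'(0)^2=2\kappa_3(\alpha^2-\kappa_3^2)$, so that $F\le(k^2+\alpha^2)/(\alpha^2-\kappa_3^2)$. For $2\alpha=m_\rho$ and $B_3=33.7$ MeV, the node is at 0.95 fm and $F\le3.0$. The bound for case (1) rises to about 9 MeV, still below Eq.~(\ref{need}). A spin force that changes sign with distance can make $F$ larger. We have not proved a bound for such forces, or for the full nonseparable pion exchange.

In summary, we have bounded the $DN$ width of the $1/2^-$ $D^*N$ molecule by the positions of the two poles, independently of couplings and cutoffs. Under assumptions (A) and (B), and if S-wave two-body modes dominate its width, $\Lambda_c(2940)^+$ cannot be the $1/2^-$ member of a near-threshold molecular pair. If such a pair exists and includes $\Lambda_c(2940)^+$, its spin is $3/2$, opposite to the preference of Ref.~\cite{He}. A $1/2^-$ state without a nearby molecular partner is not excluded. Measurements of the absolute $D^0p$ fraction of $\Lambda_c(2940)^+$, and of the $D^0p$ and $\Lambda_c^+\eta$ modes of $\Lambda_c(2910)^+$, would test these conclusions.

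\vspace{1cm}\noindent{\bf Appendix}\\

Here we prove Eq.~(\ref{FW}). We drop the index 3, write $z=\kappa^2$ and $\kappa=a+ib$ with $a>0$, and regard $w$ as a function of $t=p^2$. The inequality is unchanged when $w$ is rescaled, so we set $w(k^2)=1$. Define
$$Y[w]=L_D-L=\frac{k^2+z}{\pi}\int_0^\infty\frac{\sqrt t\,w\,dt}{(t-k^2-i0)(t+z)},\qquad
N[w]=\frac1\pi\int_0^\infty\frac{\sqrt t\,w\,dt}{|t+z|^2}.$$
We must show that
$$\Phi[w]\equiv|Y[w]|^2-2a|\kappa+ik|^2N[w]\ge0 .$$

1) The case of equality.

For $w_\beta=(k^2+\beta^2)/(t+\beta^2)$ with $\beta\ge0$, the integrals are
\begin{equation}\label{mono}
L=\frac{k^2+\beta^2}{\beta+\kappa},\quad L_D=\beta+ik,\quad
Y_\beta=\frac{(\beta+ik)(\kappa+ik)}{\beta+\kappa},\quad
N_\beta=\frac{k^2+\beta^2}{2a|\beta+\kappa|^2}.
\end{equation}
Hence $\Phi[w_\beta]=0$. The limit $\beta\to\infty$ covers $w=1$, so from now on $w$ is not constant.

2) Expansion about $w_\beta$.

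Put
$$u(t)=\frac{\sqrt t\,[w(t)-w_\beta(t)]}{\pi(t-k^2)|t+z|^2}.$$
This is bounded near $t=k^2$, because $w-w_\beta$ vanishes there and a convex function is locally Lipschitz. Both $u$ and $tu$ are integrable. We have
$$\delta Y=Y[w]-Y_\beta=(k^2+z)\int(t+\bar z)\,u\,dt,\qquad N[w]-N_\beta=\int(t-k^2)\,u\,dt .$$
From Eq.~(\ref{mono}), $\bar Y_\beta(k^2+z)=|\kappa+ik|^2R$, where $R=(\beta-ik)(\kappa-ik)/(\beta+\bar\kappa)$. Therefore
$$\Phi[w]=|\delta Y|^2+2|\kappa+ik|^2\int\Big\{\mathrm{Re}\,[R\,(t+\bar z)]-a(t-k^2)\Big\}u\,dt .$$
Multiplying out gives
$$\mathrm{Re}\,R-a=-(\beta+a)\frac{|\kappa-ik|^2}{|\beta+\kappa|^2},\qquad
\mathrm{Re}\,(R\bar z)+ak^2=\beta(\beta a+|z|)\frac{|\kappa-ik|^2}{|\beta+\kappa|^2}.$$
For every $\beta\ge0$ we thus have the identity
\begin{equation}\label{identity}
\Phi[w]=|\delta Y|^2+\frac{2(\beta+a)|k^2+z|^2}{|\beta+\kappa|^2}\int_0^\infty(t_\beta-t)\,u(t)\,dt,\qquad
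t_\beta=\frac{\beta(\beta a+|z|)}{\beta+a}.
\end{equation}

3) Choice of $\beta$.

Consider the chord slope
$$\sigma(t)=\frac{1/w(t)-1}{t-k^2},$$
defined at $t=k^2$ by a one-sided limit. By (B) it is nonnegative and nondecreasing. It is positive at large $t$, and $\sigma(0)\le1/k^2$. For $w_\beta$ the slope is the constant $\sigma_\beta=1/(k^2+\beta^2)$, and $u(t)$ has the sign of $\sigma_\beta-\sigma(t)$.

As $\beta$ runs from $0$ to $\infty$, $t_\beta$ increases continuously from $0$ to $\infty$, while $\sigma_\beta$ decreases continuously from $1/k^2$ to $0$. The set of $\beta$ with $\sigma(t_\beta)\le\sigma_\beta$ is therefore a bounded interval containing $0$. Choose $\beta$ to be its upper end. By monotonicity and the continuity of $\sigma_\beta$, we then have $\sigma(t)\le\sigma_\beta$ for $t<t_\beta$ and $\sigma(t)\ge\sigma_\beta$ for $t>t_\beta$.

It follows that $(t_\beta-t)\,u(t)\ge0$ for all $t$. Both terms in Eq.~(\ref{identity}) are nonnegative, which proves Eq.~(\ref{FW}).

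\end{document}
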